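# Algebraically closed geodesics on a fixed n-dimensional ellipsoid are sparse, and finite in number over every number field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abenda proved that algebraically closed (doubly periodic) geodesics on $n$-dimensional ellipsoids are dense in the parameter space, even when two semiaxes are kept fixed. We study what remains when the whole ellipsoid is fixed, for every $n\ge2$. If the ellipsoid is defined over a number field $K$, only finitely many regular families of closed geodesics have their constants of motion in $K$. If some ratio of semiaxes is transcendental, there are only finitely many regular doubly periodic families altogether. On every ellipsoid with distinct semiaxes, the number of regular doubly periodic families of degree at most $d$ is $O(d^\varepsilon)$, with a constant depending only on $n$ and $\varepsilon$.

## 1. Introduction

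The geodesic flow on an ellipsoid has been known to be integrable since Jacobi. By Chasles' theorem, the tangent lines of a geodesic on an $n$-dimensional ellipsoid touch $n-1$ confocal quadrics, whose parameters $c=(c_1,\dots,c_{n-1})$ are constants of motion. The flow is linearized on the Jacobian of a hyperelliptic curve of genus $n$ [15, 18]. Closedness depends only on $c$, so closed geodesics come in families, and the corresponding values of $c$ are dense.

Some closed geodesics are algebraic curves. Fedorov [14] and Abenda and Fedorov [2] related these to the hyperelliptic tangential covers of Treibich and Verdier [22]. Abenda [1] characterized them by a double periodicity condition and proved that they are dense in the space of semiaxes and constants of motion. Her approximation can keep two semiaxes fixed, and she argues from a count of parameters that this is optimal. Such a count does not bound the number of exceptional solutions on a given ellipsoid, because the degree of the cover is unbounded. We give such bounds in every dimension.

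**Closed geodesics with algebraic parameters.** Let the squared semiaxes lie in a number field $K$. Theorem 3.1 states that only finitely many regular families of closed geodesics satisfy $\prod(\lambda-c_j)\in K[\lambda]$. In particular, on an ellipsoid with rational coefficients, the regular closed geodesics that leave a rational point in a rational direction belong to finitely many families.

The main step is local. The ellipsoid fixes $n+2$ of the $2n+1$ finite branch points of the curve. We show that this forces the elliptic curve of the tangential cover to have good reduction, up to twist, outside a fixed set of primes. This holds however badly the hyperelliptic curve itself reduces.

**The density property on a fixed ellipsoid.** Theorem 4.1 bounds the number of doubly periodic families of degree at most $d$ by $C(n,\varepsilon)d^\varepsilon$, uniformly in the ellipsoid. Theorem 4.2 gives finiteness, with no restriction on field or degree, whenever some ratio of semiaxes is transcendental. This covers all but countably many shapes. For the remaining, algebraic, shapes we do not prove finiteness over the union of all number fields. We make no claim of effectivity.

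**Related work.** Garcia and Wüstholz [24] applied the analytic subgroup theorem to geodesics on triaxial ellipsoids over number fields. Proposition 3.2 is that idea in dimension $n$. Corvaja and Zannier [8] proved finiteness theorems of a similar kind for elliptic billiards.

Results on the Zilber–Pink conjecture, such as [9, 19], do not apply here. Having an elliptic factor imposes only $n-1$ conditions on our $n-1$ parameters, and the additional tangency condition does not define a Shimura subvariety. We do use methods from that area. We derive a height inequality from a curvature form, as Dimitrov, Gao and Habegger [12] do, and we apply endomorphism estimates as in [9]. Our use of Ax–Schanuel on leaves follows the approach of Baldi and Urbanik [4] to orbit closures.

**The plan of the paper.** Section 2 describes the closedness conditions and their variation. Section 3 proves finiteness over number fields. Section 4 contains the other two theorems, and Section 5 gives applications.

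## 2. Closed geodesics and the plane of quasi-periods

Let $n\ge2$ and
$$Q=\Big\{\frac{X_1^2}{a_1}+\dots+\frac{X_{n+1}^2}{a_{n+1}}=1\Big\},\qquad 0<a_1<\dots<a_{n+1}.$$
A common rescaling of $a$ and $c$ preserves closedness and double periodicity. We therefore take $a_1=1$ and call $a$ the *shape*. A family of real geodesics is *regular* if the numbers $0,a_i,c_j$ are distinct. Only regular families are considered.

The flow is linearized on the Jacobian $J$ of $\mu^2=-\lambda\prod(\lambda-a_i)\prod(\lambda-c_j)$. After the substitution $z=1/\lambda$ and a rescaling, this curve becomes
$$\Gamma:\quad w^2=R(z)=\prod_{i=0}^{2n}(z-z_i),\qquad z_0=0,\quad z_j=1/c_j,\quad z_{n-1+i}=1/a_i .$$
Let $\Omega$ be the complex variety, of dimension $2n-1$, of tuples $b=(z_i)$ with distinct entries and $z_0=0$, $z_n=1$. We call $b$ *real* if it comes from a regular family. A tangent vector $\dot z$ is *vertical* if it fixes the ellipsoid, that is, if only $\dot z_1,\dots,\dot z_{n-1}$ may be nonzero.

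Let $H=H^1(\Gamma,\mathbb C)$, with cup product $\langle\,,\rangle$, and identify cycles with their Poincaré duals. Write $\mathcal P_k$ for the polynomials of degree at most $k$, and $[q]$ for the class of $q\,dz/w$. The map $q\mapsto[q]$ identifies $\mathcal P_{2n-1}$ with $H$, and
$$H^{1,0}=[\mathcal P_{n-1}],\qquad W:=[\mathcal P_{n-2}],\qquad W^\perp=[\mathcal P_n].$$
The flow has direction $U\subset\operatorname{Lie}J$, the line annihilated by $W$.

The real classes orthogonal to $W$ form a plane $\Pi=\Pi(b)$. Let $\phi$ span the complement of $W$ in $H^{1,0}$ for the Hodge metric. Then
$$\Pi_{\mathbb C}=\mathbb C\phi\oplus\mathbb C\bar\phi,\qquad \phi=[q_1],\quad\bar\phi=[q_2],\qquad \deg q_1=n-1,\quad\deg q_2=n .$$

**The closedness conditions.** For real $b$, number the intervals between consecutive roots $I_1,\dots,I_{2n}$ from left to right. Let $\delta_k$ be the cycle over $I_k$, oriented by the boundary value of $w$ from the upper half-plane. These cycles form an integral basis. Only consecutive ones meet, and all the numbers $\langle\delta_k,\delta_{k+1}\rangle$ have the same value $\pm1$.

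The following lemma is the classical interlacing argument (compare [17]).

**Lemma 2.1.** *For real $b$, the polynomials $q_1,q_2$ are coprime, and $\Pi$ has a basis*
$$x=\sum x_k\delta_{2k},\quad y=\sum y_k\delta_{2k-1},\qquad 0<x_1<\dots<x_n,\quad y_1>\dots>y_n>0 .$$

*Proof.* The periods of a real polynomial are imaginary on the even cycles and real on the odd ones. Hence $n-1$ real equations give a nonzero real combination $x$ of even cycles in $\Pi$.

Write $x=[q_x]$ with $q_x\in\mathcal P_n$. Its periods on the even cycles vanish. A nonzero real polynomial in $\mathcal P_n$ with this property has a zero in each even interval, and so has degree exactly $n$. Thus $q_x$ is, up to a constant, real with one simple zero in each even interval. Similarly $y=[q_y]$, where $q_y$ has one zero in each odd interval. So $q_x,q_y$ are coprime, and they span the same space as $q_1,q_2$.

Counting the zeros of $q_x$ and $R$ to the right of each interval shows that all odd periods of $x$ have the same sign. Up to a common sign, these periods are $x_k-x_{k-1}$, with $x_0=0$. The argument for $y$ is the same. $\square$

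By [1, §§2–3], the family is closed if and only if the line $\mathbb Rx$ is rational. It is *doubly periodic* if $\mathbb Ry$ is rational too. Equivalently, $\Pi$ is rational, or $U=\operatorname{Lie}E$ for an elliptic curve $E\subset J$. In that case the dual of $E\to J$ gives the tangential cover $\pi:\Gamma\to E$, and
$$\pi^*H^1_{dR}(E)=\Pi_{\mathbb C}\subset[\mathcal P_n].\tag{2.1}$$
If $x,y$ are chosen primitive and integral, the degree of $\pi$ is
$$d=|\langle x,y\rangle|=\sum_k y_k(x_k-x_{k-1})\ \ge\ \max(x_n,y_1).\tag{2.2}$$

**Variation of the branch points.** Let $\nabla$ be the Gauss–Manin connection. For $f\in\mathcal P_{n-1}$, differentiation gives
$$\nabla_{\dot z}[f]\equiv\frac12\sum_i\dot z_if(z_i)\Big[\frac1{z-z_i}\Big]\pmod W.$$
Taking the residue at $z_i$ yields Rauch's formula, with a nonzero numerical constant $\kappa_0$:
$$\langle\nabla_{\dot z}[f],[q]\rangle=\kappa_0\sum_i\dot z_i\frac{f(z_i)q(z_i)}{R'(z_i)}\qquad(f\in\mathcal P_{n-1},\ q\in\mathcal P_n).\tag{2.3}$$

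Let $\theta_{\dot z}\in\operatorname{End}H$ be the Kodaira–Spencer operator. It kills $H^{0,1}$ and sends $[f]$ to the $(0,1)$-part of $\nabla_{\dot z}[f]$. For $1\le j\le n-1$, define $\epsilon_j\in H^{0,1}$ by $\langle\epsilon_j,[f]\rangle=\kappa_0f(z_j)/R'(z_j)$. For vertical $\dot z$ we then have
$$\theta_{\dot z}[f]=\sum_j\dot z_jf(z_j)\,\epsilon_j .\tag{2.4}$$
As a functional on $\mathcal P_{n-1}$, the class $\bar\phi$ is a multiple of the leading coefficient. Therefore
$$\epsilon_1,\dots,\epsilon_{n-1},\bar\phi\ \text{ is a basis of }H^{0,1}.\tag{2.5}$$

**Lemma 2.2.** *Let $b$ be real and $\dot z$ vertical. Let $W'\subset W$ be a subspace, with Hodge complement $N$ in $H^{1,0}$. If $\theta_{\dot z}N=0$ and $\langle\nabla_{\dot z}W',\bar\phi\rangle=0$, then $\dot z=0$.*

The second pairing does not depend on how elements of $W'$ are extended to sections of $W$, because $W\perp\bar\phi$.

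*Proof.* By (2.4) and (2.5), $\dot z_jf(z_j)=0$ for all $j$ and all $[f]\in N$. In particular $\dot z_jq_1(z_j)=0$. Hence the sum (2.3) with $q=q_2$ vanishes for $[f]\in N$, and by hypothesis it vanishes for $[f]\in W'$. So it vanishes on $\mathcal P_{n-1}$, which gives $\dot z_jq_2(z_j)=0$. Now use that $q_1,q_2$ are coprime. $\square$

## 3. Closed geodesics over number fields, reduction of the tangential cover and finiteness

In this section we prove the following theorem.

**Theorem 3.1.** *Let $n\ge2$, and let $K\subset\mathbb R$ be a number field containing $a_1,\dots,a_{n+1}$. Only finitely many regular families of closed geodesics on $Q$ satisfy $\prod_j(\lambda-c_j)\in K[\lambda]$. All of them are doubly periodic.*

We first produce the elliptic curve $E$, then confine it to a finite set, and finally bound the height of $c$.

**Proposition 3.2.** *A closed regular family with algebraic $a$ and $c$ is doubly periodic.*

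*Proof.* Wüstholz's theorem [23] states the following. Let $A$ be a commutative algebraic group and $\mathfrak b\subset\operatorname{Lie}A$ a subspace, both defined over $\overline{\mathbb Q}$. If $u\in\mathfrak b_{\mathbb C}$ has algebraic exponential, then there is an algebraic subgroup $A'$ with $u\in(\operatorname{Lie}A')_{\mathbb C}\subset\mathfrak b_{\mathbb C}$.

Closedness gives a nonzero period of $J$ on the line $U$. Hence $U$ is the Lie algebra of an elliptic curve. $\square$

Under the hypotheses of Theorem 3.1, both $\Gamma$ and $U$ are defined over $K$. So are $E$ and $\pi$, since $U$ determines $E$.

**Reduction of the elliptic curve.** Put $e=(n-1)!$. Let $S$ consist of the following places of $K$:

- the infinite places and those ramified over $\mathbb Q$;
- the places above primes $p\le(2n+1)^e$;
- the places where the $n+2$ numbers $0,1/a_i$ fail to be integral with distinct residues.

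This finite set does not depend on $c$.

Fix $v\notin S$ above $p$, and put $\rho=|p|^{1/e}$. We work with Berkovich curves over $\mathbb C_v$. Multiply $R$ by an element of $K_v^*$ so that its Gauss norm $\|R\|$ is $1$. This twists $\Gamma$ and $E$ quadratically, which changes neither $j(E)$ nor the Galois action on $E[2]$.

The roots of $R$ lie in an extension of $K_v$ of degree at most $e$. Hence each $|z_i-z_j|$ is $1$, at most $\rho$, or at least $1/\rho$. Put
$$\mathcal U=\{\,|z|<1/\rho,\ \ |z-z_i|>\rho\ \text{ for all }i\,\}.$$
This domain contains no branch point. It consists of the Gauss point together with disjoint open discs and annuli.

Let $\mathcal W$ be a connected component of the preimage of $\mathcal U$ in $\Gamma$. Since $p$ is odd, $\mathcal W$ consists of one point $\xi$ together with open discs and annuli, each attached by one end. Thus $\mathcal W$ is contractible, and $\xi$ is its only possible point of positive genus.

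**Lemma 3.3.** *If $q\ne0$ and $\deg q\le n$, then $q\,dz/w$ has no analytic primitive on $\mathcal W$.*

*Proof.* Suppose that $f$ is a primitive. If $\mathcal W$ is stable under the hyperelliptic involution, replace $f$ by its odd part. Otherwise $\mathcal W\cong\mathcal U$. In both cases $f=w\Phi$ with $\Phi$ analytic on $\mathcal U$, and
$$R\Phi'+\tfrac12R'\Phi=q .$$
Scale so that $\|\Phi\|=1$. Then $\|q\|\le1$. The reduction $\bar\Phi$ is a nonzero rational function whose finite poles are roots of $\bar R$. Put $m=\deg\bar R$.

Let $z_j$ be an integral root whose residue $\bar z_j$ has multiplicity $\nu$ in $\bar R$, and put $t=z-z_j$. On $\rho<|t|<1$ we have $R=t^\nu u$, where $|u|=1$ and $u$ has an analytic square root. Write
$$f=t^{\nu/2}u^{1/2}\Phi=\sum_{k\in\nu/2+\mathbb Z}f_kt^k,\qquad\text{so that}\qquad \sum kf_kt^k=t^{1-\nu/2}u^{-1/2}q .$$
Take $k=1-\nu/2-i$ with $i\ge1$. Cauchy's estimate, as $|t|\to\rho$, gives $|kf_k|\le\rho^i$. The integer $-2k$ is positive and at most $2n+2i-1\le(2n+1)^i<p^{i/e}$. Hence $|k|>\rho^i$, and so $|f_k|<1$.

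On the other hand, $|f_k|=1$ for $k=\nu/2+\operatorname{ord}_{\bar z_j}\bar\Phi$. It follows that $\operatorname{ord}_{\bar z_j}\bar\Phi\ge1-\nu$. Since $\bar R$ has at least $n+2$ distinct roots, summing gives
$$\deg\bar\Phi\ge n+2-m .$$

On $1<|z|<1/\rho$, write in the same way $R=z^mu$ and $f=\sum f_kz^k$. Then $\sum kf_kz^k=z^{1-m/2}u^{-1/2}q$. For $k=n+1-m/2+i$ with $i\ge1$, letting $|z|\to1/\rho$ gives $|kf_k|\le\rho^i$. Here $0<2k\le n+2i\le(2n+1)^i$, so again $|f_k|<1$. Since $|f_k|=1$ for $k=m/2+\deg\bar\Phi$, we obtain
$$\deg\bar\Phi\le n+1-m,$$
a contradiction. $\square$

**Proposition 3.4.** *As $c$ ranges over the families of Theorem 3.1, the invariant $j(E)$ takes finitely many values.*

*Proof.* Let $v\notin S$. Suppose first that $E$ is a Tate curve $\mathbb G_m/\mathsf q^{\mathbb Z}$ over $\mathbb C_v$. Put
$$\vartheta(u)=(1-u)\prod_{k\ge1}(1-\mathsf q^ku)(1-\mathsf q^k/u),\qquad \zeta=u\vartheta'/\vartheta .$$
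Then $\zeta(\mathsf qu)=\zeta(u)-1$, so $d\zeta$ is a non-exact differential of the second kind on $E$. By (2.1),
$$\pi^*d\zeta=q\,dz/w+dg,$$
with $g$ a rational function, $q\neq0$ and $\deg q\le n$. Since $\mathcal W$ is contractible, $\pi|_{\mathcal W}$ lifts to a map $\tilde\pi:\mathcal W\to\mathbb G_m$. The function $\zeta\circ\tilde\pi-g$ is a primitive of $q\,dz/w$ on $\mathcal W$, and it has no poles because its differential has none. This contradicts Lemma 3.3.

Thus $E$ has potentially good reduction $\bar E$. Its analytification consists of a point $\xi_E$ of genus one and disjoint open discs. The invariant differential $\omega_E$ has a primitive on each disc. By (2.1) and Lemma 3.3, the connected set $\pi(\mathcal W)$ lies in no such disc, so it contains $\xi_E$.

Every preimage of $\xi_E$ has positive genus, so $\pi(\xi)=\xi_E$. The function field of $\bar E$ therefore embeds in the residue field $\overline{\mathbb F}_p(z,\sqrt{\bar R})$ of $\xi$, compatibly with inertia. That field is generated by the reductions of the $K_v$-rational functions $z$ and $w$, so inertia acts trivially on it. Hence inertia acts trivially on $\bar E$, and so on $E[2]$ (see [21]).

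The extension $K(E[2])/K$ is thus unramified outside $S$, and it has degree at most $6$. By Hermite's theorem, all these extensions lie in one number field $K'$. A Legendre parameter $\ell$ of $E$ lies in $K'$. Since $j(E)$ is integral outside $S$, both $\ell$ and $1-\ell$ are $S$-units. The Siegel–Mahler theorem leaves finitely many $\ell$. $\square$

**The height of the constants of motion.** Let $h$ be the Weil height and $h_F$ the stable Faltings height. For an abelian subvariety $B\subset J$, put
$$\deg B=h^0(B,\Theta|_B),\qquad \tilde h(B)=h_F(B)+\tfrac12\log\deg B .$$
We need subvarieties other than $E$, because $J$ may contain several copies of $E$ up to isogeny.

**Proposition 3.5.** *Fix an algebraic shape. There is a constant $C$ such that*
$$h(c)\le C\max(1,\tilde h(B))$$
*for every regular family with algebraic $c$ and every abelian subvariety $B\subset J$ with $U\subset\operatorname{Lie}B$.*

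*Proof.* Fix $k=\dim B$. The holomorphic differentials that vanish on $B$ form a subspace $W'\subset W$ of dimension $n-k$. Let $\mathcal G$ be the variety of all pairs $(c,W')$, with $c$ complex and $W'\subset W$ of this dimension. Give $L=\det(H^{1,0}/W')$ the quotient Hodge metric.

*Step 1: positivity.* On a tangent vector to $\mathcal G$ lying over $\dot z$, the curvature of $L$ equals
$$\|\theta_{\dot z}|_N\|^2+\|\beta\|^2 .$$
Here $N$ is the Hodge complement of $W'$, and $\beta:W'\to N$ is the second fundamental form. Suppose that $c$ is real and that this sum vanishes. Since $\phi\in N$, Lemma 2.2 gives $\dot z=0$. Then $\beta$ is just the variation of $W'$, so the tangent vector is zero. The curvature is therefore semipositive everywhere, and positive definite at every point with real $c$.

*Step 2: bigness.* Suppose that the proposition fails. Then there is a sequence with $h(c)/\max(1,\tilde h(B))\to\infty$. Passing to a subsequence, we may assume that the points $(c,W')$ are generic in an irreducible subvariety $Y\subset\mathcal G$ of positive dimension. This means that each proper closed subset of $Y$ contains only finitely many of them.

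By stable reduction [10, 2.24], a generically finite cover of $Y$ has a projective model $\mathcal Y$, over a ring of integers, to which the curves extend as a stable family. Taking a closure in the Grassmannian of the Hodge bundle, we may assume that $H^{1,0}/W'$ extends as a quotient vector bundle. We may also assume that the generic fibre $\bar Y$ is smooth. Lift the sequence to $\bar Y$.

At each archimedean place, the Hodge metric compares with a smooth metric $\|\cdot\|_0$ by
$$C^{-1}\|\cdot\|_0\le\|\cdot\|\le C(1+\lambda_\partial)^C\|\cdot\|_0,\tag{3.1}$$
where $\lambda_\partial\ge0$ is a Weil function of the boundary [13, §3]. The lower bound comes from integrating over a part of the fibres away from the nodes. Both bounds pass to $L$.

By the lower bound, the plurisubharmonic local weights of $L$ are bounded above, so they extend across the boundary. The curvature thus extends to a closed positive current $T$ in $c_1(L)$. Boucksom's theorem [6, Theorem 1.2] gives $\operatorname{vol}L\ge\int T_{ac}^{\dim Y}$, where $T_{ac}$ is the absolutely continuous part. By Step 1, $T$ is smooth and positive definite near almost all points of our sequence. So $L$ is big.

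Let $h_0\ge0$ be an ample height on $\bar Y$. For almost all points of the sequence we get
$$h(c)\ll1+h_0,\qquad h_0\ll\max(1,h_L).\tag{3.2}$$

*Step 3: comparison with $B$.* At an algebraic point, the Hodge bundle of $\mathcal Y$ restricts to the lattice of Néron differentials of $J$. These restrict to Néron differentials of $B$. Hence the lattice of $L$ is contained in the lattice defining $h_F(B)$.

At an archimedean place, the quotient norm equals the Faltings norm times $(\deg B)^{-1/2}$, up to a constant. Indeed, $\deg B$ is the volume of $B$ for the restricted Riemann form. So the arithmetic degree of $L$ with its Hodge metric is at most $\tilde h(B)+O(1)$.

The average of $\lambda_\partial$ over the archimedean places is $O(1+h_0)$. By (3.1) and the concavity of the logarithm,
$$h_L\le\tilde h(B)+O(\log(2+h_0)).$$
Together with (3.2), this gives $h(c)\ll\max(1,\tilde h(B))$, contrary to the choice of the sequence. $\square$

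*Proof of Theorem 3.1.* By Proposition 3.2 the families are doubly periodic. By Proposition 3.4, $h_F(E)$ is bounded.

We use the endomorphism estimate of Masser and Wüstholz [16]. For a principally polarized abelian variety $A$ of fixed dimension, over a number field of bounded degree, the Rosati discriminant of $\operatorname{End}A$ is at most $C\max(1,h_F(A))^\kappa$. Apply it to $E\times J$, over an extension of bounded degree on which all endomorphisms are defined.

We have the standard bound $h_F(J)\ll1+h(c)$. By Minkowski's theorem, $\operatorname{Hom}(E,J)\otimes\mathbb Q$ is therefore spanned by homomorphisms $f_i$ with
$$\deg f_i^*\Theta\le\Lambda:=C'(1+h(c))^{\kappa'} .$$

Let $B$ be the sum of their images. It contains $E$, so $U\subset\operatorname{Lie}B$. Choose $k=\dim B$ of the $f_i$ that define an isogeny $f:E^k\to B$. Hadamard's inequality gives
$$\deg f\cdot\deg B=h^0(E^k,f^*\Theta)\le\Lambda^k.$$
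Moreover $h_F(B)\le k\,h_F(E)+\frac12\log\deg f$. Hence $\tilde h(B)\le k\,h_F(E)+\frac k2\log\Lambda$, and Proposition 3.5 yields
$$h(c)\ll\log(2+h(c)).$$
So $h(c)$ is bounded. Each $c_j$ has degree at most $n-1$ over $K$, and Northcott's theorem completes the proof. $\square$

## 4. Sparsity of doubly periodic geodesics on a fixed ellipsoid

In this section the field of definition of $c$ is unrestricted.

**Theorem 4.1.** *For $n\ge2$ and $\varepsilon>0$ there is a constant $C(n,\varepsilon)$ with the following property. On any $n$-dimensional ellipsoid with distinct semiaxes, at most $C(n,\varepsilon)d^\varepsilon$ regular families are doubly periodic with a tangential cover of degree at most $d$.*

**Theorem 4.2.** *If some ratio $a_i/a_j$ is transcendental, then $Q$ carries only finitely many regular doubly periodic families.*

**Monodromy and transcendence.** Let $Z$ be a smooth irreducible variety mapping to $\Omega$. Let $G$ be its connected algebraic monodromy group, with complex Lie algebra $\mathfrak g$. We pass to a finite étale cover of $Z$ whenever the monodromy has to lie in $G$.

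By Deligne's semisimplicity theorem and the theorem of the fixed part [3, 11], $\mathfrak g$ is semisimple, and at each point it is a real sub-Hodge structure of $\operatorname{End}H$:
$$\mathfrak g=\mathfrak g^-\oplus\mathfrak g^0\oplus\mathfrak g^+ .$$
The summand $\mathfrak g^-$ maps $H^{1,0}$ to $H^{0,1}$, and it contains $\theta_{\dot z}$ for every direction tangent to $Z$. The $\mathfrak g$-isotypic components of $H$ are flat algebraic subbundles, compatible with the Hodge decomposition.

**Lemma 4.3.** *Outside a proper closed subset of $Z$, the following holds at every point over a real $b$. Let $\mathfrak a\subset\mathfrak g$ be a real ideal preserving $\Pi_{\mathbb C}$, and let $M$ be the $\mathfrak a$-isotypic component of $H$ containing $\Pi_{\mathbb C}$. Then $\theta_{\dot z}M\ne0$ for every nonzero vertical $\dot z$ in the image of the tangent space of $Z$.*

*Proof.* The two-dimensional $\mathfrak a$-module $\Pi_{\mathbb C}$ is trivial or irreducible, so $M$ is well defined. It is real, and it is a sum of $\mathfrak g$-isotypic components. There are finitely many such sums. For each of them, the condition $M^\perp\cap H^{1,0}\subset W$ is Zariski closed. Remove from $Z$ those of these loci that are proper.

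At our point the condition holds, because $\bar\phi\in M$. It therefore holds identically, and $W'=M^\perp\cap H^{1,0}$ is a subbundle of $W$. Its covariant derivative stays in $M^\perp$, which is orthogonal to $\bar\phi$. Apply Lemma 2.2 with $N=M^{1,0}$. $\square$

**Proposition 4.4.** *Let $b(s)$ be a nonconstant analytic arc of real points, with Zariski closure $Z\subset\Omega$. Let $m$ be the dimension of the general fibre of $Z$ over its image in the space of shapes. Let $\tau$ be the dimension of the Zariski closure of the planes $\Pi(b(s))$ in a flat trivialization. If $m\ge1$, then*
$$\tau\ge m+2-\dim Z .$$

*Proof.* Replace $Z$ by a smooth open subset and a finite cover. Let $P\to Z$ be the algebraic principal $G$-bundle of the connection. Its points are certain isomorphisms $g:H_{b_0}\to H_b$.

The Ax–Schanuel theorem [5, Theorem A] applies because $G$ is semisimple. It says that an analytic curve in a horizontal leaf of $P$, whose projection is Zariski dense in $Z$, has Zariski closure of dimension at least $\dim G+1$.

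Lift the arc horizontally. The lifted arc, together with the planes, lies in the algebraic set defined by $g\Pi\perp W_b$. At a general point of the arc, let $\mathcal I$ be the image of the differential of these equations with $\Pi$ held fixed:
$$T_bZ\oplus\mathfrak g\longrightarrow\operatorname{Hom}(\Pi_{\mathbb C},W^*).$$
Counting tangent dimensions gives
$$\dim G+1\le\tau+\dim Z+\dim G-\dim\mathcal I .$$
It therefore suffices to prove that $\dim\mathcal I\ge m+1$.

By (2.5), we may identify $W^*=H/W^\perp$ with the span of the $\epsilon_j$. Record a homomorphism by its values at $\phi$ and $\bar\phi$. An element $\eta\in\mathfrak g$ contributes $(\eta\phi,\eta\bar\phi)$ modulo $W^\perp$. By (2.3), a vector $\dot z$ in the $m$-dimensional vertical subspace $V\subset T_bZ$ contributes
$$(D_1\dot z,D_2\dot z),\qquad D_r\dot z=\sum_j\dot z_jq_r(z_j)\epsilon_j .$$
This map is injective, since $q_1,q_2$ are coprime. Suppose that $\dim\mathcal I\le m$. Then these pairs exhaust $\mathcal I$.

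Take $\dot z\in V$. The operator $\theta_{\dot z}$ contributes $(D_1\dot z,0)$. So there is $\dot z'\in V$ with $D_1\dot z'=D_1\dot z$ and $D_2\dot z'=0$. The image of $\theta=\theta_{\dot z'}$ lies in the span of those $\epsilon_j$ for which $q_2(z_j)=0$. This span meets $D_2V$ only in zero.

The element $[\theta,\bar\theta]\in\mathfrak g$ has second component $\theta\bar\theta\bar\phi$, which lies in both spaces and so vanishes. Pairing it with $\phi$ gives $\|\theta\phi\|^2=0$. Hence $D_1\dot z=D_1\dot z'=\theta\phi=0$.

Thus all first components in $\mathcal I$ vanish, and so $\mathfrak g^-\phi\subset\mathbb C\bar\phi$. By conjugation, $\Pi_{\mathbb C}$ is stable under $\mathfrak g^-$ and $\mathfrak g^+$. It is therefore stable under the real ideal
$$\mathfrak a=\mathfrak g^-+[\mathfrak g^-,\mathfrak g^+]+\mathfrak g^+.$$
For $0\ne\dot z\in V$, the element $\theta_{\dot z}\in\mathfrak a$ kills $\Pi_{\mathbb C}$, and hence its whole isotypic component. This contradicts Lemma 4.3. $\square$

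*Proof of Theorem 4.1.* Consider the map
$$c\longmapsto(x/x_n,\ y/y_1).$$
Its coordinates are rational functions of integrals of semialgebraic functions. By [7], it is definable in $\mathbb R_{\mathrm{an},\exp}$, jointly in $(a,c)$. For fixed $a$ it is an immersion, by (2.3) and the coprimality of $q_1,q_2$. Its fibres are thus discrete, and by o-minimality their size is bounded in terms of $n$.

The image contains no semialgebraic curve. Such a curve would lift to an analytic arc with $\dim Z=m\ge1$ and $\tau=1$, whereas Proposition 4.4 gives $\tau\ge2$.

The Pila–Wilkie theorem for definable families [20, Theorem 1.9] now bounds the number of rational points of height at most $d$ in the image by $C(n,\varepsilon)d^\varepsilon$. By (2.2), every family that we are counting gives such a point. $\square$

**Deformations that preserve the quasi-periods.** For real $b$, let $\mathcal L(b)$ be the germ of the set of $b'\in\Omega$ with $\Pi(b)\perp W_{b'}$. We call it the *leaf* through $b$. Along it the plane $\Pi$ is constant.

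**Lemma 4.5.** *The leaf is a smooth curve whose real points form an arc. A nonzero tangent vector $\dot z$ to it is not vertical, and $\theta_{\dot z}\phi=\kappa\bar\phi$ with $\kappa\ne0$. If $b$ is doubly periodic, the leaf is a germ of an algebraic curve defined over $\overline{\mathbb Q}$.*

*Proof.* The functionals $f\mapsto\sum\dot z_if(z_i)/R'(z_i)$ identify $T_b\Omega$ with the dual of $\mathcal P_{2n-2}$. Coprimality gives
$$\mathcal P_{2n-2}=q_1\mathcal P_{n-1}\oplus q_2\mathcal P_{n-2}.$$
By (2.3), the $2n-2$ equations of the leaf have independent differentials, which span $q_1\mathcal P_{n-2}\oplus q_2\mathcal P_{n-2}$. The equations are real when written in terms of $x$ and $y$. This proves the first assertion.

A nonzero tangent vector annihilates $q_1\mathcal P_{n-2}$ but not $q_1\mathcal P_{n-1}$, which gives the formula for $\theta_{\dot z}\phi$. It is not vertical, by (2.4) and (2.5).

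The locus where $U$ is tangent to an elliptic subvariety of given degree $d$ is a closed algebraic set defined over $\mathbb Q$. On this locus, the symplectic projector onto $\Pi$ has denominator dividing $d$. The projector varies continuously, so it is locally constant there. Near $b$, the locus is therefore exactly $\mathcal L(b)$. $\square$

*Proof of Theorem 4.2.* Let $\mathcal B$ be the Zariski closure of the shape $a$ over $\overline{\mathbb Q}$. It has positive dimension. By Lemma 4.5, if some $(a,c)$ is doubly periodic, then $\mathcal B$ is a curve and the leaf through $(a,c)$ lies over $\mathcal B$. So we may assume that $\mathcal B$ is a curve.

Let $\Sigma$ be the set of regular $c$ such that the real leaf through $(a,c)$ lies over $\mathcal B$. It is definable in $\mathbb R_{\mathrm{an},\exp}$. We prove that it is finite. Suppose not. Then it is uncountable.

For $c\in\Sigma$, apply Proposition 4.4 to the real leaf, with Zariski closure $Z_c$. Here $\tau=0$ and $\dim Z_c=m+1$, which forces $m=0$. So $Z_c$ is an algebraic curve. The relation $\Pi\perp W$ persists under analytic continuation along $Z_c$, so $\Pi$ is invariant under its monodromy.

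Each $Z_c$ meets the fibre over $a$ in finitely many points, so there are uncountably many distinct such curves. The Hilbert scheme has countably many components. Hence there is an irreducible algebraic family $\mathcal C\to\mathcal T$ of distinct curves over $\mathcal B$, with $\dim\mathcal T\ge1$, in which the $Z_c$ are Zariski dense.

After shrinking, $\mathcal C\to\mathcal T$ is a smooth topological fibration, and $\mathcal C\to\Omega$ has rank at least two. The monodromy algebra $\mathfrak a$ of a fibre is then a real ideal in the monodromy algebra $\mathfrak g$ of $\mathcal C$. The real leaves are Zariski dense in $\mathcal C$. Choose a point of one of them, over a smooth point of $\mathcal B$, at which Lemma 4.3 applies.

The image of the tangent space contains a vertical vector $\dot z\ne0$. Put $\theta=\theta_{\dot z}\in\mathfrak g^-$, and let $\theta_1\in\mathfrak a$ be the operator of the leaf direction. The element $\eta=[\theta,\bar\theta_1]$ belongs to $\mathfrak a$, so it preserves $\Pi_{\mathbb C}$. By Lemma 4.5,
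$$\eta\bar\phi=\bar\kappa\,\theta\phi,\qquad \eta\phi=-\bar\theta_1\theta\phi .$$
The first equation gives $\theta\phi\in\mathbb C\bar\phi$, and then $\theta\phi=0$ by (2.4) and (2.5). So $\eta$ kills $\Pi_{\mathbb C}$, and hence its $\mathfrak a$-isotypic component $M$.

On each copy of $\Pi_{\mathbb C}$ in $M$, the operator $\bar\theta_1$ has rank one. Thus $\bar\theta_1M^{0,1}=M^{1,0}$, and
$$\theta M^{1,0}=\theta\bar\theta_1M^{0,1}=\eta M^{0,1}=0 .$$
This contradicts Lemma 4.3. $\square$

## 5. Examples and applications

**Corollary 5.1.** *Let the $a_i$ lie in a real number field $K$. The regular closed geodesics that start at a $K$-rational point of $Q$ in a $K$-rational direction belong to finitely many families.*

*Proof.* For a point $X$ and a tangent direction $V$, the numbers $0,c_1,\dots,c_{n-1}$ are the roots of the polynomial
$$\prod_i(a_i-\lambda)\Big[\Big(\sum\frac{X_iV_i}{a_i-\lambda}\Big)^2-\Big(\sum\frac{V_i^2}{a_i-\lambda}\Big)\Big(\sum\frac{X_i^2}{a_i-\lambda}-1\Big)\Big].$$
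Its coefficients lie in $K$, so Theorem 3.1 applies. $\square$

**Corollary 5.2.** *For every ellipsoid with distinct semiaxes and every finitely generated field $K\subset\mathbb R$, only finitely many regular doubly periodic families satisfy $\prod(\lambda-c_j)\in K[\lambda]$.*

*Proof.* Enlarge $K$ so that it contains the $a_i$, and rescale to $a_1=1$. For a transcendental shape, use Theorem 4.2. For an algebraic shape, Lemma 4.5 shows that $c$ is algebraic, because the leaf is defined over $\overline{\mathbb Q}$ and is not vertical. The algebraic numbers in $K$ form a number field, so Theorem 3.1 applies. $\square$

**The finite sets can be nonempty.** The curve
$$w^2=(z^2-196)(z+13)(z-2)(z-11)$$
is one of Hermite's tangential covers of degree three [1, §6.1]. Translation by $14$ gives the roots $0,1,16,25,28$. So the ellipsoid with $a=(1,\,28/25,\,28)$ carries a doubly periodic family with $c=7/4$.

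In any dimension, Lemma 4.5 deforms a doubly periodic family along an arc of shapes, and all but countably many of these shapes are transcendental. Theorem 4.2 therefore applies to a dense subset of the ellipsoids produced by Abenda's density theorem. Each ellipsoid in this subset carries at least one, and only finitely many, regular families of algebraically closed geodesics.

## References

1. S. Abenda, Algebraically closed real geodesics on n-dimensional ellipsoids are dense in the parameter space and related to hyperelliptic tangential coverings, arXiv:0705.2112.
2. S. Abenda, Yu. Fedorov, Closed geodesics and billiards on quadrics related to elliptic KdV solutions, *Lett. Math. Phys.* 76 (2006).
3. Y. André, Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part, *Compositio Math.* 82 (1992).
4. G. Baldi, D. Urbanik, Effective atypical intersections and applications to orbit closures, preprint (2024).
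5. D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax–Schanuel, I, arXiv:2102.03384.
6. S. Boucksom, On the volume of a line bundle, *Internat. J. Math.* 13 (2002).
7. G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, *Illinois J. Math.* 44 (2000).
8. P. Corvaja, U. Zannier, Finiteness theorems on elliptical billiards and a variant of the dynamical Mordell–Lang conjecture, *Proc. London Math. Soc.* 127 (2023).
9. C. Daw, M. Orr, Unlikely intersections with $E\times$CM curves in $\mathcal A_2$, arXiv:1902.10483.
10. A. J. de Jong, Smoothness, semi-stability and alterations, *Publ. Math. IHÉS* 83 (1996).
11. P. Deligne, Théorie de Hodge II, *Publ. Math. IHÉS* 40 (1971).
12. V. Dimitrov, Z. Gao, P. Habegger, Uniformity in Mordell–Lang for curves, *Ann. of Math.* 194 (2021).
13. G. Faltings, Endlichkeitssätze für abelsche Varietäten über Zahlkörpern, *Invent. Math.* 73 (1983).
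14. Yu. Fedorov, Algebraic closed geodesics on a triaxial ellipsoid, *Regul. Chaotic Dyn.* 10 (2005).
15. H. Knörrer, Geodesics on the ellipsoid, *Invent. Math.* 59 (1980).
16. D. Masser, G. Wüstholz, Endomorphism estimates for abelian varieties, *Math. Z.* 215 (1994).
17. H. P. McKean, P. van Moerbeke, Hill and Toda curves, *Comm. Pure Appl. Math.* 33 (1980).
18. J. Moser, Geometry of quadrics and spectral theory, in *The Chern Symposium 1979*, Springer (1980).
19. OpenAI, Elliptic squares and Zilber–Pink for curves in $\mathcal A_2$, preprint (2026), github.com/openai/math.
20. J. Pila, A. Wilkie, The rational points of a definable set, *Duke Math. J.* 133 (2006).
21. J.-P. Serre, J. Tate, Good reduction of abelian varieties, *Ann. of Math.* 88 (1968).
22. A. Treibich, J.-L. Verdier, Solitons elliptiques, in *The Grothendieck Festschrift III*, Birkhäuser (1990).
23. G. Wüstholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, *Ann. of Math.* 129 (1989).
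24. G. Wüstholz, Periods & Elliptic Billiard, lecture on joint work with R. Garcia, Fields Institute.
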